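\documentclass[twoside,12pt,leqno]{amsproc}
\usepackage{amssymb,enumerate,booktabs}
\usepackage{hyperref}
\numberwithin{table}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sy}{\mathsf{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}[2]{{\mathopen{]}#1,\,#2\mathclose{[}}}

\begin{document}

\title[Norman involutions and arithmetic progressions]{Norman involutions along\\ arithmetic progressions}
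\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In prime characteristic $p$, the Jordan form of the tensor product of unipotent Jordan blocks of sizes $r\le s$ is recorded by a permutation $\pi(r,s,p)$ of $\{1,\dots,r\}$ due to Norman. Glasby, Praeger and Xia proved that these permutations generate a wreath product $\Sy_a\wr\D_b$ when $s$ takes all values. We determine the group they generate when $s$ runs through an arbitrary arithmetic progression, for all $r$ and $p$. It is built from at most two wreath products and one symmetric group, with at most one sign relation, and we say exactly when that relation holds. We also show that three Norman permutations generate $\Sy_a\wr\D_b$, and we decide when two Norman permutations are equal. This gives a formula for their number, with sharp upper bound $3r-4$, and disproves the conjectured bound $2r$.
\end{abstract}

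\maketitle
\centerline{AMS Subject Classification (2010): 15A69, 15A21, 20B35}

\section{Introduction}

Tensor products of Jordan blocks govern the modular representations of cyclic $p$-groups, and they arise whenever a unipotent element acts on a tensor product of modules. Their Jordan forms are simple in characteristic zero and very irregular in characteristic $p$. This paper concerns the permutations which Norman~\cite{N} attached to these Jordan forms, and the subgroups generated by families of them.

Let $J_r$ be a unipotent Jordan block of size $r$ over a field of characteristic $p>0$. If $r\le s$, then $J_r\otimes J_s$ is similar to $J_{\lambda_1}\oplus\dots\oplus J_{\lambda_r}$ with $\lambda_1\ge\dots\ge\lambda_r>0$. Methods for finding the $\lambda_n$ are given in~\cite{G,II,R,S}. Norman showed that $n\mapsto r+s+1-n-\lambda_n$ is a permutation $\pi(r,s,p)$ of $\{1,\dots,r\}$. Glasby, Praeger and Xia~\cite{GPX} proved that it is a product of disjoint reversals, and that
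\begin{equation}\label{E:GPX}
  G(r,p):=\langle\pi(r,s,p)\mid s\ge r\rangle\cong\Sy_a\wr\D_b,
\end{equation}
where $a$ is the $p'$-part and $b$ is the $p$-part of $r$, and $\D_b$ is dihedral of degree $b$. They conjectured that the set $\Sigma(r,p)$ of these generators has at most $2r$ elements, and that $|\Sigma(r,p)|/(2r)\to1$ as $r\to\infty$~\cite[Conjecture~7.2]{GPX}. Barry classified the triples for which $\pi(r,s,p)$ is trivial~\cite{B1}. He later found the least period of $\pi(r,s,p)$ in $s$, together with a partial subperiod~\cite{B2}.

We extend~\eqref{E:GPX} to every arithmetic progression of values of $s$ (Theorem~\ref{T:main}). We also find the least number of Norman permutations that generate $G(r,p)$ (Theorem~\ref{T:three}), and all equalities among them (Theorem~\ref{T:equal}). The conjectured bound is false for every odd $p$, and the conjectured limit is false for every $p$.

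In Section~\ref{S:gaps} we attach a nested family of intervals, called gaps, to a pair of \emph{real} numbers. Section~\ref{S:Norman} shows that for integer pairs the Norman permutation reverses the maximal gaps. That description is a form of Han's theorem on syzygy gaps~\cite{H,M}; see also~\cite{BK,LZ} for its relatives in the study of Lefschetz properties and plane partitions. We include a short derivation. The advantage of real parameters is that they can be moved continuously, and this splits a Norman permutation into three simpler ones. Section~\ref{S:equal} proves Theorem~\ref{T:equal}, and Section~\ref{S:groups} proves Theorems~\ref{T:main} and~\ref{T:three}.

\section{The main results}\label{S:main}

Fix a prime $p$. We put $[r]=\{1,\dots,r\}$ and write $n_{\bmod\ell}$ for the least nonnegative residue of $n$ modulo $\ell$. Permutations act on the right, and $1$ counts as a power of $p$. Let $P$ be the least power of $p$ with $P\ge r$. By~\cite[Proposition~5.1(b)]{GPX}, $\pi(r,s,p)$ depends only on $s_{\bmod P}$. We use this periodicity to define it for all $s\in\Z$, and we abbreviate it to $\pi(r,s)$.

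\begin{definition}
For integers $c$ and $d\ge1$, let
\[
  G(r,p;c,d)=\langle\,\pi(r,s)\mid s\equiv c\pmod d\,\rangle\le\Sy_r.
\]
\end{definition}

Let $q$ be the $p$-part of $d$. By periodicity and the Chinese remainder theorem, $G(r,p;c,d)=G(r,p;c,q)$. If $q>r$, this group is generated by $\pi(r,c)$ and has order at most $2$. So suppose that $q\le r$, and write
\begin{equation}\label{E:txy}
  r=tq+x,\qquad x=r_{\bmod q},\qquad y=c_{\bmod q}.
\end{equation}
The group has up to three constituents, of types $A$, $B$ and $C$. A type is \emph{present} if one of its conditions in Table~\ref{tab} holds. Throughout, the coordinates and conditions belonging to an absent type are to be omitted.

\begin{table}[ht]
\caption{The degrees $n_X$ and shifts $\delta_X$.}\label{tab}
\begin{tabular}{cccc}\toprule
Type $X$ & Condition & $n_X$ & $\delta_X$\\ \midrule
$A$ & $x+y<q$ & $t$ & $0$\\
$A$ & $x+y>q$ & $t+1$ & $1$\\
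$B$ & $y<x$ & $t+1$ & $0$\\
$B$ & $y>x$ & $t$ & $1$\\
$C$ & $xy\ne0$ & $2t+1$ & --\\ \bottomrule
\end{tabular}
\end{table}

\begin{definition}\label{D:Gamma}
For $X\in\{A,B\}$, let $a_X$ be the $p'$-part and $b_X$ the $p$-part of $n_X$. Let $W$ consist of all $(\eps,\alpha,\beta)\in\{\pm1\}\times\Sy_{n_A}\times\Sy_{n_B}$ for which there is an integer $h$ such that, for all $i$,
\begin{align*}
 i^\alpha&\equiv h+i\pmod{b_A}, & i^\beta&\equiv h+i\pmod{b_B} &&\text{if }\eps=1,\\
 i^\alpha&\equiv h+\delta_A-i\pmod{b_A}, & i^\beta&\equiv h+\delta_B-i\pmod{b_B} &&\text{if }\eps=-1.
\end{align*}
If type $C$ is absent, put $\Gamma=W$. If it is present, let $\Gamma$ consist of those elements $(\eps,\alpha,\beta,\gamma)$ of $W\times\Sy_{2t+1}$ which satisfy
\begin{enumerate}[{\rm (I)}]
\item $\sgn\gamma=\eps^t$, if every base-$p$ digit of $t$ is $0$ or $p-1$;
\item $\sgn\gamma=\sgn\alpha\sgn\beta$, if $q-x<y<x$ and the $p'$-part of $t+1$ lies strictly between $1$ and $p$;
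\item no condition, in all other cases.
\end{enumerate}
\end{definition}

Cases (I) and (II) exclude each other, since in (II) the leading digit of $t$ lies between $1$ and $p-2$. The group $W$ is a semidirect product
\[
  W\cong\bigl((\Sy_{a_A})^{b_A}\times(\Sy_{a_B})^{b_B}\bigr)\rtimes E,
\]
where $E$ is dihedral of order $2\max\{b_A,b_B\}$, or of order $2$ if both types are absent.

\begin{theorem}\label{T:main}
Let $p$ be a prime, let $r,d\ge1$ and $c$ be integers, and suppose that the $p$-part $q$ of $d$ is at most $r$. Then $G(r,p;c,d)\cong\Gamma$, unless
\begin{equation}\label{E:exc}
  |2r_{\bmod Q}-Q|+|2c_{\bmod Q}-Q|\le2\quad\text{for every positive divisor $Q$ of $q$.}
\end{equation}
If~\eqref{E:exc} holds, then $G(r,p;c,d)$ is isomorphic to the group obtained from $\Gamma$ by deleting the coordinate $\eps$.
\end{theorem}

The action on $[r]$ is given explicitly in Lemma~\ref{L:Psi}. For odd $p$ and $q>1$, condition~\eqref{E:exc} says that $x,y\in\{(q\pm1)/2\}$. Here are three special cases.
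\begin{enumerate}[{\rm (a)}]
\item If $q=1$, then only type $A$ is present, $n_A=r$, and~\eqref{E:exc} holds. We recover~\eqref{E:GPX}.
\item If $0<y<x<q-y$ and $p\nmid t(t+1)$, the group is $\Sy_2\times\Sy_t\times\Sy_{t+1}\times\Sy_{2t+1}$.
\item If $p=2$ and $r\ge3$ is odd, then the $\pi(r,s)$ with $s$ odd generate $\Alt(r)$ when $r\equiv1\pmod4$, and $\Sy_r$ when $r\equiv3\pmod4$.
\end{enumerate}
We do not treat arbitrary sets of values of $s$. For $p\ge2r$ every prefix reversal is a Norman permutation, so that problem contains the study of groups generated by prefix reversals, for which see~\cite{BG}.

The proof of~\eqref{E:GPX} in~\cite{GPX} uses five Norman permutations. Three of them are enough.

\begin{theorem}\label{T:three}
Let $r\ge2$ have $p'$-part $a$ and $p$-part $b$. Then
\[
  G(r,p)=\langle\,\pi(r,0),\ \pi(r,1),\ \pi(r,b+1)\,\rangle.
\]
The least number of Norman permutations generating $G(r,p)$ is $1$ if $r=2$, is $3$ if $r\ge4$ and $a>1$, and is $2$ otherwise.
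\end{theorem}

\begin{theorem}\label{T:equal}
Let $r\ge2$, put $R=P/p$, and write $r=uR+w$ with $1\le w\le R$. If $0\le s<s'<P$, then $\pi(r,s)=\pi(r,s')$ if and only if $uR\le s<s'\le P-uR$ and one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $s\equiv s'\pmod R$;
\item $\{s_{\bmod R},s'_{\bmod R}\}=\{\frac{R-Q}2,\frac{R+Q}2\}$ for a power $Q$ of $p$ with $|2w-R|\le Q<R$.
\end{enumerate}
Consequently, if $\nu$ is the number of powers $Q$ of $p$ with $|2w-R|\le Q<R$, then
\[
  |\Sigma(r,p)|=\begin{cases}P&\text{if $2u\ge p$,}\\ (2u+1)R-1-\nu&\text{if $2u<p$.}\end{cases}
\]
\end{theorem}

The sufficiency of (i) is essentially the subperiodicity of Barry~\cite[Theorem~3]{B2}.

\begin{corollary}\label{C:count}
If $r\ge2$, then $r\le|\Sigma(r,p)|\le3r-4$. The lower bound is attained when $r$ is a power of $p$, and the upper bound when $p$ is odd and $r=p^k+1>4$. As $r\to\infty$ with $p$ fixed, the set of limit points of $|\Sigma(r,p)|/r$ is $[1,3]$ if $p$ is odd, and $[1,2]$ if $p=2$.
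\end{corollary}

For example, $|\Sigma(6,5)|=14$, which exceeds the conjectured bound $12$.

\section{Arcs and gaps}\label{S:gaps}

We write $\I{\xi}{\xi'}$ for an open interval, empty if $\xi'\le\xi$. Let $\rho>0$ and $\sigma$ be real numbers, and let $Q$ be a power of $p$. The set
\[
  M_Q=\{0,\rho,\sigma,\rho+\sigma\}+Q\Z
\]
cuts the real line into open intervals, which we call the \emph{$Q$-arcs}, or arcs of \emph{level} $Q$, of the pair $(\rho,\sigma)$. Choose residues $\bar\rho,\bar\sigma\in[0,Q]$ of $\rho,\sigma$ modulo $Q$, and let $m$ be the smaller and $m'$ the larger. We give types to the arcs in $[0,Q]$, from left to right, as follows:
\begin{equation}\label{E:types}
\begin{aligned}
 &0\le m\le m'\le\bar\rho+\bar\sigma\le Q &&\text{types }C,B,C,A, &&\text{if }\bar\rho+\bar\sigma\le Q;\\
 &0\le\bar\rho+\bar\sigma-Q\le m\le m'\le Q &&\text{types }A,C,B,C, &&\text{if }\bar\rho+\bar\sigma\ge Q.
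\end{aligned}
\end{equation}
Empty intervals are discarded, and the types are extended with period $Q$. Arcs of types $A$, $B$ and $C$ have respective lengths
\[
 |\bar\rho+\bar\sigma-Q|,\qquad|\bar\rho-\bar\sigma|,\qquad\min\{\bar\rho,\bar\sigma,Q-\bar\rho,Q-\bar\sigma\}.
\]
A \emph{$Q$-gap} is a $Q$-arc of type $A$ or $B$. If $\rho$ or $\sigma$ lies in $Q\Z$, then every $Q$-arc is a gap. Thus the gaps do not depend on the choice of residues. Let $\calD_Q$ be the group generated by the isometries $\xi\mapsto\xi+Q$ and $\xi\mapsto\rho+\sigma-\xi$. Note that $\calD_Q\le\calD_{Q'}$ when $Q'\mid Q$.

\begin{lemma}\label{L:basic}
The arcs and gaps of $(\rho,\sigma)$ have the following properties.
\begin{enumerate}[{\rm (a)}]
\item $\calD_Q$ is transitive on the $Q$-arcs of each type, and regular on those of type $C$. Each $Q$-gap is reversed by an element of $\calD_Q$.
\item No point of $M_Q$ lies in a gap of level dividing $Q$. Hence $0$, $\rho$ and $\sigma$ lie in no gap, and any two gaps are nested or disjoint.
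\item If $\rho\le Q$, the $Q$-gaps in $[0,\rho]$ are the nonempty intervals among $\I{0}{\rho+\bar\sigma-Q}$ and $\I{\bar\sigma}{\rho}$, and every gap of higher level in $[0,\rho]$ is one of these. If $\sigma>0$, the same holds with $\rho$ and $\sigma$ interchanged.
\item The map $\xi\mapsto\rho-\xi$ carries the $Q$-gaps of $(\rho,\sigma)$ to those of $(\rho,-\sigma)$.
\item Suppose that there are $Q$-arcs of type $C$, and that $\xi$ is congruent to $\rho$ or $\sigma$ modulo $Q$. Then exactly $2\lfloor|\xi|/Q\rfloor+1$ of these arcs lie between $0$ and $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ends of a $Q$-gap have sum congruent to $\rho+\sigma$ modulo $Q$. The translations in $\calD_Q$ have two orbits on arcs of type $C$, and by~\eqref{E:types} the reflection $\xi\mapsto\bar\rho+\bar\sigma-\xi$ interchanges these orbits.

(b) If $Q'\mid Q$ then $M_Q\subseteq M_{Q'}$. So a $Q'$-gap contains neither end of a $Q$-gap.

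(c) The first assertion is~\eqref{E:types} with $\bar\rho=\rho$. By that assertion, a gap of higher level $Q'$ in $[0,\rho]$ is $\I{\sigma'}{\rho}$ with $0\le\sigma'<\rho$, or $\I{0}{\rho+\sigma'}$ with $-\rho<\sigma'\le0$, where $\sigma'\equiv\sigma\pmod{Q'}$. Such an interval is also a $Q$-gap. The definition of gaps is symmetric in $\rho$ and $\sigma$.

(d) Up to translation by $Q\Z$, the map takes the interval between $\bar\rho$ and $\bar\sigma$ to the interval between $Q$ and $\bar\rho+(Q-\bar\sigma)$. It takes the interval between $\bar\rho+\bar\sigma$ and $Q$ to that between $Q-\bar\sigma$ and $\bar\rho$.

(e) By~\eqref{E:types}, each of $[0,\bar\rho]$, $[\bar\rho,Q]$, $[0,\bar\sigma]$ and $[\bar\sigma,Q]$ contains exactly one arc of type $C$.
\end{proof}

By (b) and (c), there are finitely many gaps in $[0,\rho]$ and the maximal ones are disjoint. Let $\Pi(\rho,\sigma)$ be the map of $[0,\rho]$ which reverses each maximal gap and fixes all other points. By (a), it permutes the $1$-arcs of each type in $[0,\rho]$. We number the arcs of each type from left to right.

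Let $t\ge1$ and $j$ be integers. The diagonals cut the square $[t,t+1]\times[j,j+1]$ into four closed triangles. Each has vertices
\[
 v_A\in\{(t,j),(t+1,j+1)\},\quad v_B\in\{(t+1,j),(t,j+1)\},\quad v_C=(t+\tfrac12,j+\tfrac12).
\]
For $(\rho,\sigma)$ in the square we assign types to the $1$-arcs using $\bar\rho=\rho-t$ and $\bar\sigma=\sigma-j$. At $v_X$ all the $1$-arcs have type $X$.

\begin{lemma}\label{L:triangle}
Let $(\rho,\sigma)$ lie in one of these triangles $\Delta$, and suppose that it has $1$-arcs of type $X$. Then $\Pi(\rho,\sigma)$ induces the same permutation of the $1$-arcs of type $X$ as $\Pi(v_X)$ does.
\end{lemma}

\begin{proof}
At level $Q$ use the residues $\rho-Q\lfloor t/Q\rfloor$ and $\sigma-Q\lfloor j/Q\rfloor$ throughout $\Delta$. The ends of all arcs are then among the functions $k$, $\rho+k$, $\sigma+k$ and $\rho+\sigma+k$, with $k\in\Z$. None of $\rho$, $\sigma$, $\rho\pm\sigma$ is an integer in the interior of $\Delta$, so the order of these functions is constant there. Hence the same functions give the ends of the maximal gaps, and the induced permutation of the $1$-arcs is constant, on the interior.

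At a boundary point, the arcs and gaps are the nonempty limits of those at interior points. Inclusion and disjointness persist in the limit, so the same is true of the maximal gaps. The arcs of a given type have equal lengths, so they all survive or all vanish. Those that survive are therefore permuted as in the interior. This applies both to $(\rho,\sigma)$ and to $v_X$.
\end{proof}

\section{Norman permutations}\label{S:Norman}

For an integer pair $(r,s)$ the $1$-gaps are the intervals $\I{n-1}{n}$. We identify $\I{n-1}{n}$ with $n$, so that $\Pi(r,s)$ becomes an element of $\Sy_r$. Let $\Rev(i,j)$ be the permutation reversing $i,i+1,\dots,j$, and the identity if $i\ge j$.

\begin{proposition}\label{P:gaps}
For all integers $r\ge1$ and $s$, we have $\pi(r,s)=\Pi(r,s)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:basic}(c), both sides have period $P$ in $s$, so assume $s\ge r$. For $0\le n\le r$, put $k=r-n$, $\ell=s-n$ and
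\[
  D_n=\prod_{i=0}^{n-1}\frac{(k+\ell+i)!\,i!}{(k+i)!\,(\ell+i)!}.
\]
We use~\cite[Theorem~4.1(b)]{GPX}, which rests on~\cite{II}: if $0=n_0<n_1<\dots<n_e=r$ are the values of $n$ with $p\nmid D_n$, then $\pi(r,s)=\prod_{i=1}^e\Rev(n_{i-1}+1,n_i)$. It therefore suffices to show that $p\mid D_n$ if and only if $n$ lies in a gap.

By Legendre's formula, the exponent of $p$ in $D_n$ is $\sum e_Q$, summed over the powers $Q>1$ of $p$, where
\[
 e_Q=\sum_{i=0}^{n-1}\phi(i),\qquad
 \phi(i)=\Bigl\lfloor\frac{k+\ell+i}Q\Bigr\rfloor+\Bigl\lfloor\frac iQ\Bigr\rfloor-\Bigl\lfloor\frac{k+i}Q\Bigr\rfloor-\Bigl\lfloor\frac{\ell+i}Q\Bigr\rfloor .
\]
Let bars denote residues in $[0,Q-1]$, and let $k_1\le k_2$ be $\bar k$ and $\bar\ell$ in order. The value $\phi(i)$ depends only on $\bar\imath$, $k_1$ and $k_2$. For $0\le i<Q$ it is
\begin{align*}
 1&\quad\text{if }\max\{0,Q-k_1-k_2\}\le i<Q-k_2,\\
 -1&\quad\text{if }Q-k_1\le i<\min\{Q,2Q-k_1-k_2\},
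\end{align*}
and $0$ otherwise. Each range contains $\min\{k_1,Q-k_2\}$ integers, and the first precedes the second. Hence $e_Q\ge0$, and $e_Q>0$ if and only if $\bar n,\bar k,\bar\ell$ are nonzero and $Q<\bar n+\bar k+\bar\ell<2Q$.

Suppose that $\bar n\notin\{0,\bar r,\bar s\}$. Then $\bar n+\bar k+\bar\ell=\bar r+\bar s-\bar n+fQ$, where $f$ counts how many of $\bar r,\bar s$ are less than $\bar n$. The inequalities say that $\bar n<\bar r+\bar s-Q$ when $f=0$, they always hold when $f=1$, and they say that $\bar n>\bar r+\bar s$ when $f=2$. By~\eqref{E:types}, $e_Q>0$ exactly when $n$ lies in a $Q$-gap.
\end{proof}

\subsection{Comparison with reflections}
Let $n\ge1$ have $p'$-part $a$ and $p$-part $b$. Let $\varrho(n,j)\in\Sy_n$ be the reflection $i\mapsto j+1-i\pmod n$, and put $\theta(n,j)=\pi(n,j)\varrho(n,j)$. Let $K(n)\cong(\Sy_a)^b$ be the subgroup of $\Sy_n$ preserving each residue class modulo $b$. It is generated by the transpositions $(i,i+b)$. Parts (a)--(c) below are largely contained in~\cite[Section~5]{GPX}.

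\begin{lemma}\label{L:theta}
With this notation, the following hold.
\begin{enumerate}[{\rm (a)}]
\item Conjugation by $\varrho(n,0)$ sends $\pi(n,j)$ to $\pi(n,-j)$, and $\theta(n,j)$ to $\theta(n,-j)$.
\item $\theta(n,j)\in K(n)$ for all $j$.
\item $\theta(n,j)=1$ if $|j|\le b$. If $a>1$, then $\theta(n,b+1)=(1,b+1)$ and $\theta(n,-b-1)=(n-b,n)$.
\item If $p$ is odd and $a>p$, then $\theta(n,pb)$ is even and $\theta(n,pb-1)$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{L:basic}(d). Every $b$-arc of $(n,j)$ is a gap, so every maximal gap is a gap of some level divisible by $b$. Its ends thus have sum congruent to $j$ modulo $b$, which proves (b). For the other parts, note that $\I{j}{n}$ is a maximal gap whenever $0\le j<n$, by Lemma~\ref{L:basic}(b),(c).

(c) By (a) we may take $j\ge0$. If $0<j\le b$ then $\I{0}{j}$ is a $b$-gap. So for $0\le j\le b$ we have $\pi(n,j)=\Rev(1,j)\Rev(j+1,n)=\varrho(n,j)$. Now let $a>1$ and $j=b+1$. By Lemma~\ref{L:basic}(c), only levels up to $pb$ matter in $[0,b+1]$. Since $b\le n_{\bmod pb}\le pb-b$, the $pb$-gaps there lie in $\I{0}{1}$ or $\I{b}{b+1}$. The $b$-gaps there are $\I{0}{1}$, $\I{b}{b+1}$ and, if $b>1$, $\I{1}{b}$. Hence $\pi(n,b+1)=\Rev(2,b)\Rev(b+2,n)$, and $\theta(n,b+1)=(1,b+1)$.

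(d) If $0<j<n$ and the maximal gaps in $[0,j]$ have lengths $\ell_1,\ell_2,\dots$, then $\theta(n,j)$ has the parity of $\binom j2-\sum_i\binom{\ell_i}2=\sum_{i<k}\ell_i\ell_k$. Put $e=n_{\bmod pb}$, so that $0<e<pb$. For $j=pb$, Lemma~\ref{L:basic}(c) gives the lengths $e$ and $pb-e$, whose product is even. For $j=pb-1$ it gives $e-1$, $1$ and $pb-1-e$, where zero lengths are ignored. The sum is then $(pb-2)+(e-1)(pb-1-e)$. This is odd, because the two factors of the last term have odd sum.
\end{proof}

\subsection{Half-integer parameters}
Fix $t\ge1$. The $1$-arcs of $(t+\frac12,j+\frac12)$ all have type $C$ and length $\frac12$, and $2t+1$ of them lie in $[0,t+\frac12]$. Let $\gamma_j\in\Sy_{2t+1}$ be the permutation of these induced by $\Pi(t+\frac12,j+\frac12)$. Let $\omega_j$ be the reflection $i\mapsto2j+2-i\pmod{2t+1}$, which has sign $(-1)^t$. Using the digits $t_i=\lfloor t/p^i\rfloor_{\bmod p}$ and $j_i=\lfloor j/p^i\rfloor_{\bmod p}$, define
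\[
  \mu_i=\min\{t_i,\ j_i,\ p-1-t_i,\ p-1-j_i\},\qquad\mu(j)=\sum_{i\ge0}\mu_i.
\]
Replacing $j$ by $-1-j$ replaces each $j_i$ by $p-1-j_i$, so $\mu(-1-j)=\mu(j)$.

\begin{lemma}\label{L:half}
The permutations $\gamma_j$ satisfy the following.
\begin{enumerate}[{\rm (a)}]
\item $\gamma_{-1}=\omega_{-1}$ and $\gamma_0=\omega_0$, while $\gamma_1\omega_1$ is $(1,3)$ or a $3$-cycle on $\{1,2,3\}$.
\item $\sgn\gamma_j=(-1)^{t+\mu(j)}$ for all $j\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\rho=t+\frac12$ and $\sigma=j+\frac12$. Every gap has integer length, and so contains an even number of $1$-arcs.

(a) Lemma~\ref{L:basic}(b)--(d) gives $\gamma_0=\Rev(2,2t+1)$ and $\gamma_{-1}=\Rev(1,2t)$. It also gives $\gamma_1=\tau\Rev(4,2t+1)$ with $\tau\in\{1,(1,2),(2,3)\}$. Finally, $\omega_1=(1,3)\Rev(4,2t+1)$.

(b) Arcs of type $C$ exist at every level. Choose one of level $Q$, and let $N(Q)$ count the $1$-arcs in it that lie in no gap of level dividing $Q$. By Lemma~\ref{L:basic}(a) this is independent of the choice, and $N(1)=1$. Let $Q=p^i$. By~\eqref{E:types}, some $pQ$-arc of type $C$ has ends $0$ and $\xi$, where $\xi$ is congruent to $\rho$ or $\sigma$ modulo $pQ$. The formula for its length gives $\lfloor|\xi|/Q\rfloor=\mu_i$. So $N(pQ)=(2\mu_i+1)N(Q)$ by Lemma~\ref{L:basic}(e).

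For $Q>\rho$, the interval $[0,\rho]$ contains just one $Q$-arc of type $C$, and higher levels add no new gaps. Hence $\gamma_j$ has exactly $N=\prod_i(2\mu_i+1)$ fixed points. As $\gamma_j^2=1$ and $N\equiv1+2\mu(j)\pmod4$, its sign is $(-1)^{(2t+1-N)/2}=(-1)^{t+\mu(j)}$.
\end{proof}

\section{Equal Norman permutations: proof of Theorem~\ref{T:equal}}\label{S:equal}

We keep the notation of Theorem~\ref{T:equal}. Let $U_s$ be the set of integers that lie in no gap of $(r,s)$ of level dividing $R$. It depends only on $s_{\bmod R}$, it contains $M_R$, and it is invariant under $\calD_R$.

\begin{lemma}\label{L:U}
Let $p$ be odd and $0\le y<y'<R$. Then $U_y=U_{y'}$ if and only if $y=(R-Q)/2$ and $y'=(R+Q)/2$ for a power $Q$ of $p$ with $|2w-R|\le Q<R$.
\end{lemma}

\begin{proof}
Suppose that $U_y=U_{y'}=U$. Then $U$ is invariant under $\xi\mapsto r+y-\xi$ and $\xi\mapsto r+y'-\xi$, and hence under translation by $Q=\gcd(y'-y,R)<R$. So $U$ contains $\{0,w,y,w+y\}+Q\Z$.

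The open intervals between $w$ and $y$, and between $w$ and $y'$, are empty or $R$-gaps, so they miss $U$. As $y,y'\in U$, we deduce the first line below. The gaps of type $A$ give the second line in the same way.
\begin{gather*}
 y\le w\le y',\qquad U\cap\I{y}{y'}\subseteq\{w\};\\
 w+y\le R\le w+y',\qquad U\cap\I{w+y}{w+y'}\subseteq\{R\}.
\end{gather*}
If $y'>y+Q$, then $y+Q=w$ and $w+y+Q=R$. This gives $R=2w$, which is impossible as $R$ is odd. Thus $y'=y+Q$. If $Q\nmid y$, then $\I{y}{y'}$ contains a multiple of $Q$, which must be $w$. Then $2w\in U\cap\I{w+y}{w+y'}$, and again $R=2w$. Thus $Q\mid y$. Both $w$ and $R-w$ lie in $[y,y+Q]$, so $2y\le R\le2y+2Q$ and $|2w-R|\le Q$. Since $R/Q$ is odd, $R=2y+Q$.

Conversely, let $s=(R\pm Q)/2$ with $|2w-R|\le Q<R$. Then $Q\mid s$, so the gaps of level dividing $Q$ cover exactly the complement of $V=\{0,w\}+Q\Z$. At a level $Q'$ with $Q<Q'\le R$ we may take $\bar s=(Q'\pm Q)/2$ and $\bar r=w-(R-Q')/2$, so that $|2\bar r-Q'|\le Q$. Each $Q'$-gap then has length at most $Q$, with ends congruent to $0$ and $w$ modulo $Q$. It therefore misses $V$. Hence $U_s=V$ for both signs.
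\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:equal}}]
By Proposition~\ref{P:gaps}, $\pi(r,s)$ and the maximal gaps in $[0,r]$ determine each other. By Lemma~\ref{L:basic}(c), for $0\le s<P$ the only gaps in $[0,r]$ of level above $R$ are $\I{s}{r}$ and $\I{0}{r+s-P}$, when nonempty. Call $s$ \emph{central} if $uR\le s\le P-uR$.

Suppose that $s$ is not central and that $\pi(r,s)=\pi(r,s')$, where $0\le s,s'<P$. By Lemma~\ref{L:theta}(a) we may assume that $s<uR$. Then $\I{s}{r}$ is a maximal gap for $s$, and hence for $s'$. It contains $uR$, so its level exceeds $R$. As $r+s'-P<r$, it must be $\I{s'}{r}$. Thus $s'=s$.

Now let $s$ be central. If $s<r$ then $uR\le s<r\le(u+1)R$, so $\I{s}{r}$ is an $R$-gap. By Lemma~\ref{L:basic}(d), $\I{0}{r+s-P}$ is likewise empty or an $R$-gap. So the ends of the maximal gaps form the set $U_s\cap[0,r]$. This set determines $U_s$, because $r>R$. Hence two central values $s,s'$ give the same permutation if and only if $U_s=U_{s'}$. Two distinct central values exist only if $2u<p$, which forces $p$ to be odd. Lemma~\ref{L:U} now gives the stated criterion.

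If $2u\ge p$, all $P$ permutations are therefore distinct. If $2u<p$, there are $2uR-1$ non-central values of $s$, and the central values meet every residue class modulo $R$. By Lemma~\ref{L:U}, the latter give $R-\nu$ permutations.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{C:count}}]
We have $uR+1\le r\le(u+1)R$ and $\nu\le\log_pR\le R-1$. If $2u\ge p$, then $r\le P\le2uR\le3r-4$. If $2u<p$, then
\[
 r\le(u+1)R\le(2u+1)R-1-\nu\le3uR-1\le3r-4.
\]
If $r=P$, then $u=p-1$ and $|\Sigma(r,p)|=r$. If $p$ is odd and $r=p^k+1>4$, then $u=w=1$ and $\nu=0$, so $|\Sigma(r,p)|=3r-4$.

For $p=2$ the ratio is $P/r$, with limit points $[1,2]$. For odd $p$, the values of $r$ with $u=1$ give the limit points $[\frac32,3]$. Those with $2u>p$ give $[1,\frac{2p}{p+1}]$, which contains $[1,\frac32]$.
\end{proof}

\begin{remark}
When $s$ and $p$ both vary, the number of Norman permutations of $[r]$ has order of magnitude $r^2/\log r$; compare the bound $2^{r-1}$ in~\cite[Theorem~6]{GPX1}. Indeed, by Lemma~\ref{L:basic}(c) the primes $p\ge2r$ give only the permutations $\Rev(1,i)$ and $\Rev(i,r)$, and each smaller prime gives at most $3r$ permutations. On the other hand, if $r<p\le3r/2$ and $p-r+2\le s\le r-2$, then $\pi(r,s,p)=\Rev(1,r+s-p)\Rev(s+1,r)$ determines both $s$ and $p$. The prime number theorem gives both bounds.
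\end{remark}

\section{The groups \texorpdfstring{$G(r,p;c,d)$}{G(r,p;c,d)}}\label{S:groups}

We deal first with the full group $G(r,p)$.

\begin{proof}[Proof of Theorem~\textup{\ref{T:three}}]
Let $L$ be the group generated by the three given permutations. By Lemma~\ref{L:theta}(c), $\pi(r,0)=\varrho(r,0)$ and $\pi(r,1)=\varrho(r,1)$. These generate a group containing $(1,2,\dots,r)$ and every $\varrho(r,s)$. If $a>1$, then $L$ contains $\theta(r,b+1)=(1,b+1)$, hence every $(i,i+b)$, and hence $K(r)$. If $a=1$, then $K(r)$ is trivial. In both cases Lemma~\ref{L:theta}(b) shows that $L$ contains every $\pi(r,s)$.

If $a=1$ or $r\le3$, the group is $\D_r$, generated by $\pi(r,0)$ and $\pi(r,1)$, and it is cyclic only for $r=2$. Otherwise $K(r)$ contains $\Sy_4$ (if $b=1$), or $\Sy_3\times\Sy_3$ (if $b=2$), or $(\Sy_2)^3$ (if $b\ge3$). None of these has a cyclic subgroup of index at most $2$, so $G(r,p)$ cannot be generated by two involutions.
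\end{proof}

For the rest of the paper we use the notation of~\eqref{E:txy}, Table~\ref{tab} and Definition~\ref{D:Gamma}. For $j\in\Z$, define
\[
 g_j=\bigl(-1,\ \pi(n_A,j+\delta_A),\ \pi(n_B,j+\delta_B),\ \gamma_j\bigr)
\]
in the group $\Lambda=\{\pm1\}\times\Sy_{n_A}\times\Sy_{n_B}\times\Sy_{n_C}$, and let $H=\langle g_j\mid j\in\Z\rangle$.

\begin{lemma}\label{L:Psi}
There is a homomorphism $\Psi\colon\Lambda\to\Sy_r$ with $\Psi(g_j)=\pi(r,jq+y)$ for all $j$. Its kernel is the factor $\{\pm1\}$ if~\eqref{E:exc} holds, and is trivial otherwise.
\end{lemma}

\begin{proof}
The arcs of level dividing $q$, and the group $\calD_q$, are the same for all pairs $(r,s)$ with $s=jq+y$. Assign types to the $q$-arcs using the residues $x$ and $y$. By~\eqref{E:types}, the interval $[0,r]$ contains $n_X$ arcs of each type $X$ that is present, and no others.

Define a \emph{cell} to be a maximal member of the family of gaps of level dividing $q$. The cells cover the line apart from some integers, and $\calD_q$ permutes them. Each $q$-gap is a cell, and each $q$-arc of type $C$ is divided into cells. Given a cell in one $q$-arc, Lemma~\ref{L:basic}(a) shows that its $\calD_q$-orbit has exactly one member in each $q$-arc of the same type. We say that these cells correspond.

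Let $(\eps,\alpha,\beta,\gamma)$ permute the $q$-arcs in $[0,r]$ of the three types by $\alpha$, $\beta$ and $\gamma$. Let it carry each cell onto the corresponding cell of the image arc, by the isometry of slope $\eps$. This is an action of $\Lambda$ on the unit intervals in $[0,r]$, and it defines $\Psi$.

The kernel lies in $\{\pm1\}$, and it contains $-1$ exactly when all cells in $[0,r]$ have length $1$. Since $r\ge q$, this means that all gaps of level dividing $q$ have length at most $1$. The greater of $|\bar r-\bar c|$ and $|\bar r+\bar c-Q|$ is $|\bar r-Q/2|+|\bar c-Q/2|$, so this condition is~\eqref{E:exc}.

The $qQ$-arcs of $(r,s)$ are the $Q$-arcs of $(t+x/q,\,j+y/q)$ stretched by the factor $q$. This point lies in a triangle of Lemma~\ref{L:triangle}, and $v_X=(n_X,j+\delta_X)$ for each type $X\in\{A,B\}$ that is present. So reversing the maximal gaps among those of level at least $q$ permutes the $q$-arcs as $g_j$ does. Each such reversal lies in $\calD_q$, and so maps cells to corresponding cells with slope $-1$. The remaining maximal gaps of $(r,s)$ are the cells in those $q$-arcs of type $C$ that lie in no gap. These arcs are fixed by $\gamma_j$, and both $\Psi(g_j)$ and $\Pi(r,s)$ reverse each of their cells in place. Now Proposition~\ref{P:gaps} gives $\Psi(g_j)=\pi(r,s)$.
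\end{proof}

It remains to prove that $H=\Gamma$. Put
\[
 f_j=\bigl(-1,\ \varrho(n_A,j+\delta_A),\ \varrho(n_B,j+\delta_B),\ \omega_j\bigr).
\]
Lemmas~\ref{L:theta}(c) and~\ref{L:half}(a) give $g_{-1}=f_{-1}$ and $g_0=f_0$. The element $z=f_{-1}f_0$ of $H$ has $\eps=1$. It acts as $i\mapsto i+1$ in the coordinates $A$ and $B$, and as $i\mapsto i+2$ in the coordinate $C$. Since $f_j=f_0z^j$, the group $H$ contains every $f_j$, and hence also
\begin{equation}\label{E:h}
 h_j:=g_jf_j=\bigl(1,\ \theta(n_A,j+\delta_A),\ \theta(n_B,j+\delta_B),\ \gamma_j\omega_j\bigr).
\end{equation}
When $A$ and $B$ are both present, Table~\ref{tab} shows that there are two possibilities: either $n_A=n_B$ and $\delta_A\ne\delta_B$, or $\{n_A,n_B\}=\{t,t+1\}$ and $\delta_A=\delta_B$.

\begin{lemma}\label{L:W}
The projection $H_0$ of $H$ to $\{\pm1\}\times\Sy_{n_A}\times\Sy_{n_B}$ equals $W$.
\end{lemma}

\begin{proof}
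We suppress the coordinate $C$. Write $K_X=K(n_X)$. The group $W$ is generated by $K_A\times K_B$ and the $f_j$, so $H_0\le W$ by Lemma~\ref{L:theta}(b). We must show that $H_0$ contains $K_A$ and $K_B$.

If $H_0$ contains an element which is a transposition $(i,i+b_X)$ in coordinate $X$ and is trivial elsewhere, then conjugating by powers of $z$ gives $K_X\le H_0$. By~\eqref{E:h} and Lemma~\ref{L:theta}(c), this settles the case where at most one of $A,B$ is present. When both are present, it shows that it is enough to find one of $K_A,K_B$ in $H_0$, since we can then clear that coordinate of each $h_j$.

Suppose that $n_A=n_B$, with $p$-part $b$. We may assume that $n_A\ne b$. As $\{\delta_A,\delta_B\}=\{0,1\}$, the element $h_b$ is a transposition $(1,b+1)$ in one coordinate and is trivial in the other, as required.

Suppose now that $\{n_A,n_B\}=\{t,t+1\}$ and $\delta_A=\delta_B=\delta$. The argument is symmetric in $A$ and $B$. If $p\mid n_A$, then $b_A\ge2$ and $b_B=1$, so either $K_B$ is trivial or $h_{2-\delta}=(1,1,(1,2))$. Finally let $p\nmid n_An_B$, with $n_B$ even. The $B$-coordinates of $z$ and $h_{2-\delta}$ generate $\Sy_{n_B}$, so $H_0\cap\Sy_{n_B}$ is normal in $\Sy_{n_B}$. This subgroup contains $z^{n_A}$, which is an $n_B$-cycle and hence odd. It is therefore $\Sy_{n_B}=K_B$.
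\end{proof}

If type $C$ is absent, this proves that $H=\Gamma$. From now on assume that it is present.

\begin{lemma}\label{L:Alt}
The group $H$ contains the subgroup $\Alt(2t+1)$ of the last factor of $\Lambda$.
\end{lemma}

\begin{proof}
The projection of $H$ to $\Sy_{2t+1}$ contains the cycle $(1,2,\dots,2t+1)$, which comes from a power of $z$. By Lemma~\ref{L:half}(a) it also contains $(1,3)$ or $(1,2,3)$. As $2t+1$ is odd, the projection contains $\Alt(2t+1)$. Its normal subgroup $H\cap\Sy_{2t+1}$ contains $z^{t(t+1)}$, which is a $(2t+1)$-cycle. This cycle generates $\Alt(3)$ if $t=1$, and $\Alt(2t+1)$ is simple if $t\ge2$. The result follows.
\end{proof}

By Lemmas~\ref{L:W} and~\ref{L:Alt}, either $H=W\times\Sy_{2t+1}$, or there is a homomorphism $\psi\colon W\to\{\pm1\}$ such that
\begin{equation}\label{E:psi}
  H=\{(g,\gamma)\in W\times\Sy_{2t+1}\mid\sgn\gamma=\psi(g)\}.
\end{equation}

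\begin{lemma}\label{L:holds}
In cases \textup{(I)} and \textup{(II)} of Definition~\textup{\ref{D:Gamma}}, we have $H=\Gamma$.
\end{lemma}

\begin{proof}
It suffices to show that every $g_j$ satisfies the stated sign relation. In case (I) we have $\mu(j)=0$ for all $j$, and Lemma~\ref{L:half}(b) applies.

In case (II), write $t+1=ab$ with $1<a<p$ and $b$ a power of $p$. Consider the pair $(\rho,\sigma)=(t+x/q,\,j+y/q)$. Its $1$-arcs follow the repeating pattern $A,C,B,C$. Those of type $A$ run from a point of $\Z$ to a point of $\rho+\sigma+\Z$, and those of type $B$ run from $\sigma+\Z$ to $\rho+\Z$.

At a level $Q\le b$ we have $\bar\rho=Q-1+x/q$, so $\bar\sigma<\bar\rho$ and $\bar\rho+\bar\sigma>Q$. Thus each $Q$-gap is a translate of $\I{0}{\bar\rho+\bar\sigma-Q}$ or $\I{\bar\sigma}{\bar\rho}$. At a level $Q\ge pb>\rho$, the gaps in $[0,\rho]$ have the same form by Lemma~\ref{L:basic}(c). So every maximal gap begins and ends with $1$-arcs of one and the same type, $A$ or $B$. For some $k\ge0$, it contains $k+1$ arcs of that type, $k$ arcs of the other, and $2k$ arcs of type $C$. Its reversal contributes $(-1)^e$ to the product of the three signs, where
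\[
 e=\binom{k+1}2+\binom k2+\binom{2k}2=3k^2-k.
\]
Since $e$ is even, the product of the three signs is $1$.
\end{proof}

\begin{lemma}\label{L:only}
If $H\ne W\times\Sy_{2t+1}$, then case \textup{(I)} or case \textup{(II)} occurs.
\end{lemma}

\begin{proof}
Let $\psi$ be as in~\eqref{E:psi}, and assume that (I) fails. Then $p$ is odd, and $\mu(p^i)=1$ for any $i$ with $t_i\notin\{0,p-1\}$. The transpositions in $K_X$ generate $K_X$ and are conjugate in $W$. So $\psi$ restricts to $\sgn^{e_X}$ on $K_X$, for some $e_X\in\{0,1\}$. We take $e_X=0$ if $K_X$ is trivial or type $X$ is absent. Let $\eta(n,j)\in\Z/2\Z$ be the parity of $\theta(n,j)$. Applying~\eqref{E:psi} to $h_j$ and using Lemma~\ref{L:half}(b), we obtain
\[
 \mu(j)\equiv e_A\,\eta(n_A,j+\delta_A)+e_B\,\eta(n_B,j+\delta_B)\pmod2\qquad\text{for all }j.
\]

Suppose that $e_Ae_B=0$ or $\delta_A=\delta_B$. Then the right side is $\phi(j+\delta)$, where $\delta\in\{0,1\}$, and where $\phi(-j)=\phi(j)$ and $\phi(0)=0$ by Lemma~\ref{L:theta}(a),(c). The identity $\mu(j)=\mu(-1-j)$ gives $\phi(j)=\phi(j+1)$ for all $j$. So $\mu(j)$ is always even, a contradiction. Therefore $e_A=e_B=1$ and $\delta_A\ne\delta_B$. Thus $n_A=n_B=n$, where $n$ has $p'$-part $a>1$ and $p$-part $b$, and
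\begin{equation}\label{E:rel}
  \mu(j)\equiv\eta(n,j)+\eta(n,j+1)\pmod2\qquad\text{for all }j.
\end{equation}

Take $j=(Q-1)/2$, where $Q\ge t+1$ is a power of $p$. Then $\pi(n,j+1)=\pi(n,-j)$ is conjugate to $\pi(n,j)$, and $\varrho(n,j)\varrho(n,j+1)$ is an $n$-cycle. So the right side of~\eqref{E:rel} is congruent to $n-1$. The left side is
\[
 \sum_i\min\{t_i,p-1-t_i\}\equiv\sum_it_i\equiv t\pmod2.
\]
Hence $n=t+1$, and Table~\ref{tab} gives $q-x<y<x$.

Finally, take $j=pb-1$. Every digit of $j$ is $0$ or $p-1$, so $\mu(j)=0$. If $a>p$, the right side of~\eqref{E:rel} is $1$ by Lemma~\ref{L:theta}(d). Therefore $1<a<p$, and case (II) occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}}]
Lemma~\ref{L:W} gives $H=\Gamma$ if type $C$ is absent, and Lemmas~\ref{L:holds} and~\ref{L:only} give $H=\Gamma$ if it is present. By Lemma~\ref{L:Psi},
\[
  G(r,p;c,d)=G(r,p;c,q)=\Psi(\Gamma),
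\]
and the description of $\ker\Psi$ in that lemma completes the proof.
\end{proof}

\end{document}
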